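\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\dev}{\mathrm{dev}}
\newcommand{\loc}{\mathrm{loc}}

\title{A short proof of the solvability of Monge-Amp\`ere equations on compact Hessian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hultgren and \"Onnheim proved existence, uniqueness and regularity for Monge-Amp\`ere equations on convex domains with a cocompact affine group action, and hence on compact Hessian manifolds. We give a short proof of their theorem. The geometry comes from one observation about rays, and compactness from one supporting hyperplane. The equation is obtained by lowering a minimizer on a closed set, without computing a first variation. Existence and uniqueness need only elementary convex analysis. Regularity rests, as in the original proof, on Caffarelli's local theory.
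\end{abstract}

\tableofcontents

\section{Introduction}
Fix a nonempty open convex set $\Omega\subseteq\R^n$ and a group $\Pi$ of affine automorphisms of $\Omega$ whose action is free, properly discontinuous and cocompact. Put $M=\Omega/\Pi$ and choose a compact set $K$ with $\Pi K=\Omega$. We call a function on $\Omega$ \emph{proper} if its sublevel sets are compact. Suppose we are given a proper convex function $\Phi_0$ with invariant Hessian, meaning that $\Phi_0\circ\gamma-\Phi_0$ is affine for every $\gamma\in\Pi$. It need not be smooth or strictly convex. Solutions are sought in the class
$$ \C=\{\Phi=\Phi_0+u \;:\; \Phi \text{ is convex and } u \text{ is $\Pi$-invariant}\}. $$
We regard $p\in(\R^n)^*$ as a linear function, so that $p\in\partial\Phi(x)$ means that $\Phi-p$ is minimal at $x$. The group also acts on $\Omega^*=\partial\Phi_0(\Omega)$, with compact quotient $M^*$. For $\Phi\in\C$ the multivalued map $\partial\Phi$ is equivariant, so it descends to a multivalued map from $M$ to $M^*$ (see Section~\ref{sec:geometric}).

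Let $\mu$ and $\nu$ be nonzero, locally finite, invariant Borel measures on $\Omega$ and $\Omega^*$. We use the same letters for the corresponding finite measures on $M$ and $M^*$. When $\mu$ and $\nu$ have densities $f$ and $g$, the equation of interest is
\begin{equation}\label{eq:ma}
c\,g(d\Phi)\det(\Phi_{ij})=f,\qquad c>0.
\end{equation}
For general measures, $\Phi\in\C$ is an \emph{Alexandrov solution} if
\begin{equation}\label{eq:alex}
\mu(A)=c\,\nu(\partial\Phi(A))\quad\text{for all Borel } A\subseteq\Omega,
\end{equation}
and we call it a \emph{weak solution} if
\begin{equation}\label{eq:weak}
\mu(A)\leq c\,\nu(\partial\Phi(A))\quad\text{for all closed } A\subseteq M,\text{ with equality for }A=M.
\end{equation}
We will prove the main theorem of Hultgren and \"Onnheim \cite{HO}:

\begin{theorem}\label{thm:main}
Let $\Omega,\Pi,\Phi_0,\mu$ and $\nu$ be as above.
\begin{enumerate}
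\item[(i)] There is exactly one $c>0$ for which a weak solution $\Phi\in\C$ exists. If $\nu$ is absolutely continuous, weak solutions and Alexandrov solutions are the same.
\item[(ii)] If $\nu$ is absolutely continuous with full support, any two solutions differ by a constant.
\item[(iii)] If $\mu$ and $\nu$ have positive densities in $C^{k,\alpha}_{\loc}$, where $k\geq0$ and $0<\alpha<1$, then $\Phi\in C^{k+2,\alpha}_{\loc}(\Omega)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The arXiv version of \cite{HO} asserts \eqref{eq:alex} for singular $\nu$ as well. This cannot be taken literally. Let $\Omega=\R$, $\Pi=\Z$, $\Phi_0=x^2/2$, $\mu=dx$ and $\nu=\sum_{j\in\Z}\delta_j$. Then \eqref{eq:alex} fails whenever $A$ consists of one minimum point of $\Phi$. What is constructed in \cite{HO} for singular $\nu$ is a minimizer of the functional \eqref{eq:F} below. We construct such a minimizer and show in addition that it satisfies \eqref{eq:weak}. Lemma~\ref{lem:alex} says exactly when \eqref{eq:weak} improves to \eqref{eq:alex}.
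\end{remark}

\subsection{Geometric formulation}
A Hessian manifold is a manifold with an atlas whose transition maps are affine, together with a Riemannian metric that is the Hessian of local potentials $\phi_0=\{\phi_{0,i}\}$ in these charts. By a theorem of Shima \cite{Shima}, every compact connected Hessian manifold is a quotient $\Omega/\Pi$ as above. A short proof is included in Section~\ref{sec:cover}. The quotient $M^*$ is the dual manifold of \cite{HO}, and the equation written there as $\MA_\nu(\phi)=\mu$ is \eqref{eq:alex} with $c=1$. Theorem~\ref{thm:main} therefore takes the following form.

\begin{theorem}\label{thm:geom}
Let $(M,\phi_0)$ be a compact connected Hessian manifold, and let $\mu$ and $\nu$ be probability measures on $M$ and $M^*$. Then $\MA_\nu(\phi_0+u)=\mu$ has a weak solution $u\in C^0(M)$. It is unique modulo constants if $\nu$ is absolutely continuous with full support. It lies in $C^{k+2,\alpha}(M)$ if both measures have positive $C^{k,\alpha}$ densities.
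\end{theorem}

\begin{remark}
Full support is assumed in Theorem~1 of \cite{HO}, and it is needed in the geometric version too. On $\R/\Z$ with $\Phi_0=x^2/2$, let $\mu=\nu$ be uniform on $[0,1/2]$. Every smooth periodic $u$ that vanishes on $[0,1/2]$ and satisfies $u''>-1$ then gives a solution.
\end{remark}

Monge-Amp\`ere equations on compact Hessian manifolds with regular data were treated by Cheng and Yau \cite{CY}, Delano\"e \cite{De}, and Caffarelli and Viaclovsky \cite{CV}. On the torus, see Cordero-Erausquin \cite{CE} and, for Lebesgue measure $\nu$ and arbitrary $\mu$, Jin, Li, Tran and Tu \cite{JLTT}. Guedj and T\^o \cite{GT} handle arbitrary $\mu$ by the Perron method. Their operator is in general different from $\MA_\nu$, although the two theories overlap when $\Pi$ preserves volume.

\subsection{The variational approach}
We minimize the same Kantorovich functional as \cite{HO}. The simplification lies in the following four steps.

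\emph{The dual manifold.} In \cite{HO} it is built from affine $\R$-bundles, and a Legendre transform for their sections is developed as far as biduality. Here everything follows from the fact that $\Phi-p$ is proper for each subgradient $p$ of $\Phi$ (Lemma~\ref{lem:ray}). The ordinary Legendre transform then suffices.

\emph{Compactness.} Uniform and Lipschitz estimates are obtained in \cite{HO} by integrating second derivatives. The uniform estimate is reproved in \cite{GT} by mean value inequalities. We only note that a normalized $\Phi$ lies between $\Phi_0$ and a hyperplane supporting $\Phi_0$ over $K$.

\emph{The equation.} In \cite{HO} the Legendre transform is differentiated along continuous perturbations, which requires $\nu$ to be absolutely continuous. Another route is to construct a cost function and apply the general duality theorem of optimal transport, see \cite[Section~4]{HO} and \cite{H}. We compare a minimizer $\Phi$ with $\Phi-t1_A$, whose Legendre transform is explicit. This gives \eqref{eq:weak} at once and for every $\nu$. No cost function, transport plan or duality theorem is involved.

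\emph{Regularity.} The argument in the arXiv version of \cite{HO} uses convexity of the gradient image of a ball, which need not hold. We work on the sublevel sets of $\Phi$, where Caffarelli's theorem for constant boundary values applies directly.

Several of the ideas are classical. The variational method goes back to Minkowski and Alexandrov, and Gangbo \cite{Ga} used it to prove Brenier's theorem \cite{Br}. The inequality \eqref{eq:weak} is Hall's marriage condition. By Strassen's theorem \cite{St}, which we do not use, it is equivalent to the existence of a transport plan carried by the graph of $\partial\Phi$. Lowering $\Phi$ on a set is a continuous analogue of the price adjustment on overdemanded sets in the auction of Demange, Gale and Sotomayor \cite{DGS}; compare also Ausubel's Lyapunov function \cite{Au}. Our uniqueness proof is the usual monotonicity argument of optimal transport. Caffarelli's local theory was already applied to Hessian manifolds in \cite{CV}.

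\section{Geometric Setting}\label{sec:geometric}
We use the following textbook facts \cite[Sections 10 and 23--25]{Ro}. A convex function on an open convex set is locally Lipschitz and has a subgradient at every point, and its subgradients over a compact set form a compact set. It is differentiable almost everywhere, and its differential is continuous on the set where it exists. A locally uniformly bounded sequence of convex functions has a locally uniformly convergent subsequence.

\subsection{The dual manifold}
Let $\gamma\in\Pi$ and $p\in(\R^n)^*$. Since $\Phi_0\circ\gamma-\Phi_0$ is affine, there is a unique linear function $\gamma.p$ such that
\begin{equation}\label{eq:action}
(\Phi_0-\gamma.p)\circ\gamma=\Phi_0-p+\text{constant}.
\end{equation}
This defines an affine action of $\Pi$ on $(\R^n)^*$. Adding an invariant function $u$ to both sides shows that \eqref{eq:action} holds for $\Phi_0+u$, \emph{with the same constant}. In particular $\partial\Phi(\gamma x)=\gamma.\partial\Phi(x)$ for all $\Phi\in\C$. Thus $\Omega^*$ is invariant, and the action on it is the one considered in \cite{HO}.

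\begin{lemma}\label{lem:ray}
For $\Phi\in\C$ and $p\in(\R^n)^*$,
$$ p\in\partial\Phi(\Omega)\iff \Phi-p\text{ is proper}\iff p\in\Omega^*. $$
\end{lemma}

\begin{proof}
The function $\Phi-\Phi_0$ is continuous and invariant, hence bounded. So $\Phi$ is proper, and properness of $\Phi-p$ does not depend on $\Phi\in\C$. It is therefore enough to prove the first equivalence. One direction is clear, since a continuous proper function has a minimum.

Conversely, suppose that $\Phi-p$ is minimal at $x$ and has a noncompact sublevel set $S$. As $\Phi$ is proper, $S$ meets every closed ball in a compact set. Hence $S$ is closed in $\R^n$, convex and unbounded, so it contains a ray $x+tv$, $t\geq0$, with $v\neq0$. On this ray $\Phi-p$ is convex, bounded above and minimal at $t=0$, hence constant. Thus $t\mapsto\Phi(\gamma(x+tv))$ is affine for every $\gamma\in\Pi$. It is also bounded below, so it is nondecreasing.

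For $j=1,2,\dots$ choose $\gamma_j\in\Pi$ with $\gamma_j(x+jv)\in K$. Then
$$ \Phi(\gamma_jx)\leq\Phi(\gamma_j(x+jv))\leq\max_K\Phi, $$
so the points $\gamma_jx$ stay in a compact subset of $\Omega$. By proper discontinuity only finitely many distinct $\gamma_j$ occur. The points $x+jv\in\gamma_j^{-1}K$ then form a bounded sequence, a contradiction.
\end{proof}

\begin{lemma}\label{lem:dual}
The set $\Omega^*$ is open and convex, and the action of $\Pi$ on it is free, properly discontinuous and cocompact.
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:ray} throughout. Convex combinations of continuous proper functions are proper, so $\Omega^*$ is convex. Let $p\in\Omega^*$ and $h=\Phi_0-p$. A convex function with bounded sublevel sets grows at least linearly, so $h(x)\geq2\epsilon|x|-C$ for some $\epsilon,C>0$. Hence
$$ h-q\geq(h-C)/2\qquad\text{whenever }|q|\leq\epsilon. $$
These functions $h-q$ are thus proper, and all their minimum points lie in one sublevel set of $h$. It follows that $\Omega^*$ is open, and that for each compact $P\subset\Omega^*$ the minimum points of the functions $\Phi_0-p$, $p\in P$, lie in a compact set $Q\subset\Omega$.

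If $\gamma.P$ meets $P$, then $\gamma Q$ meets $Q$. This gives proper discontinuity. Stabilizers are therefore finite. A finite subgroup of $\Pi$ fixes the barycenter of any of its orbits in $\Omega$, so it is trivial. Finally, $\Omega^*=\Pi.\partial\Phi_0(K)$ and $\partial\Phi_0(K)$ is compact.
\end{proof}

So $M^*$ is a compact manifold. We identify invariant sets and functions on $\Omega$ and $\Omega^*$ with sets and functions on the quotients. Invariant measures descend by restriction to a Borel fundamental domain. By Lemma~\ref{lem:ray}, $\partial\Phi(M)=M^*$ for every $\Phi\in\C$.

\subsection{Legendre transform}
Let $\mathcal B\supseteq\C$ be the set of all $\Psi=\Phi_0+u$ with $u$ bounded, Borel and invariant. For $\Psi\in\mathcal B$ put
$$ \Psi^*(p)=\sup_\Omega\,(p-\Psi). $$
On $\Omega^*$ this function is finite and convex, hence continuous. Since the constant in \eqref{eq:action} does not depend on $u$, the difference $\Psi^*-\Phi_0^*$ is invariant.

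Now let $\Phi\in\C$. Being proper, $\Phi$ remains lower semicontinuous when extended by $+\infty$ outside $\Omega$. Hence $p\in\partial\Phi(x)$ if and only if $x\in\partial\Phi^*(p)$ \cite[Theorem~23.5]{Ro}. So $\Phi^*$ is differentiable at $p\in\Omega^*$ exactly when $\Phi-p$ has a single minimum point, and this point is
$$ T_\Phi(p):=d\Phi^*(p). $$
The remaining $p\in\Omega^*$ form an invariant Borel set $N_\Phi$ of Lebesgue measure zero. The map $T_\Phi:\Omega^*\setminus N_\Phi\to\Omega$ is continuous and equivariant.

\begin{lemma}\label{lem:alex}
A function $\Phi\in\C$ satisfies \eqref{eq:alex} if and only if it satisfies \eqref{eq:weak} and $\nu(N_\Phi)=0$. In that case $\mu=c\,(T_\Phi)_*\nu$, both on $\Omega$ and on $M$.
\end{lemma}

\begin{proof}
If \eqref{eq:alex} holds, additivity of $\mu$ gives $\nu(\partial\Phi(A)\cap\partial\Phi(B))=0$ for disjoint closed balls $A,B\subset\Omega$. Countably many such intersections cover $N_\Phi$. We may therefore assume $\nu(N_\Phi)=0$.

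For every Borel set $A$, in $\Omega$ or in $M$, the sets $\partial\Phi(A)$ and $T_\Phi^{-1}(A)$ agree outside $N_\Phi$. Thus \eqref{eq:alex} says that $\mu=c\,(T_\Phi)_*\nu$ on $\Omega$. This is equivalent to the same identity on $M$, because $T_\Phi$ is equivariant and pulls fundamental domains back to fundamental domains. On the other hand, by inner regularity, \eqref{eq:weak} says that $\mu\leq c\,(T_\Phi)_*\nu$ on $M$ and that the two total masses agree. This too is equivalent to equality of the measures.
\end{proof}

\section{Solving the Monge-Amp\`ere equation}\label{sec:ma}
The case $A=M$ of \eqref{eq:weak} forces $c=\mu(M)/\nu(M^*)$. After rescaling we may assume that $\mu(M)=\nu(M^*)=1$ and $c=1$.

\begin{definition}
For $\Psi\in\mathcal B$, set
\begin{equation}\label{eq:F}
F(\Psi)=\int_M(\Psi-\Phi_0)\,d\mu+\int_{M^*}(\Psi^*-\Phi_0^*)\,d\nu.
\end{equation}
\end{definition}

Adding a constant to $\Psi$ does not change $F$, and $|F(\Psi_1)-F(\Psi_2)|\leq2\sup|\Psi_1-\Psi_2|$.

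\begin{proposition}\label{prop:min}
The minimum of $F$ over $\mathcal B$ is attained at some $\Phi\in\C$.
\end{proposition}

We first show why this solves the equation.

\begin{proposition}\label{prop:hall}
If $\Phi\in\C$ minimizes $F$ over $\mathcal B$, then $\Phi$ is a weak solution.
\end{proposition}

\begin{proof}
Let $A\subseteq M$ be closed and nonempty, and view it as an invariant subset of $\Omega$. For $p\in\Omega^*$ consider the gap
$$ \delta(p)=\inf_A(\Phi-p)-\inf_\Omega(\Phi-p)\geq0. $$
It is invariant by \eqref{eq:action}, and continuous since it is a difference of finite concave functions. By Lemma~\ref{lem:ray} both infima are attained, so $\{\delta=0\}=\partial\Phi(A)$.

Now lower $\Phi$ by $t>0$ on $A$. Directly from the definition of the Legendre transform,
$$ (\Phi-t1_A)^*=\Phi^*+\max(t-\delta,0)\leq\Phi^*+t1_{\{\delta<t\}}. $$
Minimality of $\Phi$ therefore gives
$$ 0\leq F(\Phi-t1_A)-F(\Phi)\leq-t\,\mu(A)+t\,\nu(\{\delta<t\}). $$
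Divide by $t$ and let $t\downarrow0$ to obtain $\mu(A)\leq\nu(\partial\Phi(A))$. For $A=M$ both sides equal $1$.
\end{proof}

Part (i) of Theorem~\ref{thm:main} follows from these two propositions and Lemma~\ref{lem:alex}, since $\nu(N_\Phi)=0$ when $\nu$ is absolutely continuous. It remains to prove Proposition~\ref{prop:min} and parts (ii) and (iii).

\begin{proof}[Proof of Proposition~\ref{prop:min}]
Given $\Psi=\Phi_0+u\in\mathcal B$, let $\Phi$ be the supremum of the affine functions lying below $\Psi$. Then $\Phi_0+\inf u\leq\Phi\leq\Psi$. This construction commutes with composition by $\gamma\in\Pi$ and with addition of affine functions, so $\Phi\in\C$. The functions $\Phi$ and $\Psi$ have the same affine minorants, so $\Phi^*=\Psi^*$ and $F(\Phi)\leq F(\Psi)$. It thus suffices to minimize over those $\Phi\in\C$ with $\max(\Phi-\Phi_0)=0$.

Such a $\Phi$ touches $\Phi_0$ from below at some $x\in K$. Any $p\in\partial\Phi(x)$ then satisfies
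$$ \Phi_0(x)+p(y-x)\leq\Phi(y)\leq\Phi_0(y)\qquad\text{for all }y\in\Omega. $$
In particular $p$ lies in the compact set $\partial\Phi_0(K)$, so these functions $\Phi$ are locally uniformly bounded. A minimizing sequence therefore has a subsequence converging locally uniformly to some $\Phi\in\C$. By invariance the convergence is uniform, and so $\Phi$ is a minimizer.
\end{proof}

For regularity we need Caffarelli's interior theorem \cite{Ca1,Ca2,Ca3}, see also \cite[Chapter~4]{Fi}. We write $|\cdot|$ for Lebesgue measure.

\begin{theorem}[Caffarelli]\label{thm:caff}
Let $S\subset\R^n$ be bounded, open and convex, and let $\Phi\in C^0(\bar S)$ be convex and constant on $\partial S$. Suppose that $|\partial\Phi(A)|=\int_Ah\,dx$ for all Borel $A\subseteq S$, where $h$ lies between two positive constants. Then $\Phi\in C^{1,\beta}_{\loc}(S)$ for some $\beta\in(0,1)$. If also $h\in C^{0,\theta}(\bar S)$ with $0<\theta<1$, then $\Phi\in C^{2,\theta}_{\loc}(S)$.
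\end{theorem}

\begin{proof}[Proof of the regularity part of Theorem~\ref{thm:main}]
The sets $S=\{\Phi<R\}$, $R>\min\Phi$, are open and convex and they exhaust $\Omega$. Each has compact closure in $\Omega$, and $\Phi=R$ on $\partial S$. By Lemma~\ref{lem:ray}, the compact set $\partial\Phi(\bar S)$ lies in $\Omega^*$. So $f$ on $\bar S$, and $g$ on $\partial\Phi(\bar S)$, lie between positive constants. By \eqref{eq:alex}, $|\partial\Phi(A)|$ is comparable to $|A|$ for Borel $A\subseteq S$, and Theorem~\ref{thm:caff} applies. Since $R$ is arbitrary, $\Phi$ is differentiable and $d\Phi$ is H\"older continuous on each compact subset of $\Omega$.

Now $d\Phi(T_\Phi(p))=p$ almost everywhere, and $(T_\Phi)_*(g\,dp)=f\,dx$ by Lemma~\ref{lem:alex}. Hence
$$ |\partial\Phi(A)|=\int_{T_\Phi^{-1}(A)}\frac{g(p)\,dp}{g(d\Phi(T_\Phi(p)))}=\int_Ah\,dx,\qquad h:=\frac{f}{g\circ d\Phi}. $$
The function $h$ is H\"older continuous on each $\bar S$, so $\Phi\in C^2(\Omega)$ by Theorem~\ref{thm:caff}. Then $h\in C^{0,\alpha}_{\loc}$, and another application gives $\Phi\in C^{2,\alpha}_{\loc}$.

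The equation $\det(\Phi_{ij})=h$ now holds classically and is locally uniformly elliptic. If $\Phi\in C^{j+1,\alpha}_{\loc}$ with $1\leq j\leq k$, then $h\in C^{j,\alpha}_{\loc}$. The interior Schauder estimates \cite[Chapter~6]{GiTr}, applied to difference quotients of $\Phi$, then give $\Phi\in C^{j+2,\alpha}_{\loc}$. Induction on $j$ finishes the proof.
\end{proof}

\begin{proof}[Proof of the uniqueness part of Theorem~\ref{thm:main}]
Let $\Phi_1,\Phi_2$ be solutions, and put $T_i=T_{\Phi_i}$ and $w=\Phi_2-\Phi_1\in C^0(M)$. For $p\in\Omega^*\setminus(N_{\Phi_1}\cup N_{\Phi_2})$ write $x_i=T_i(p)$. Then
\begin{align*}
w(x_1)-w(x_2)={}&\big[(\Phi_2-p)(x_1)-(\Phi_2-p)(x_2)\big]\\
&+\big[(\Phi_1-p)(x_2)-(\Phi_1-p)(x_1)\big].
\end{align*}
As $x_i$ is the only minimum point of $\Phi_i-p$, both brackets are positive unless $x_1=x_2$. By Lemma~\ref{lem:alex},
$$ \int_{M^*}(w\circ T_1-w\circ T_2)\,d\nu=\int_Mw\,d\mu-\int_Mw\,d\mu=0. $$
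So $T_1=T_2$ holds $\nu$-almost everywhere on $\Omega^*$, and hence on a dense set, since $\nu$ has full support. By continuity, $T_1=T_2$ wherever both are defined, which is Lebesgue almost everywhere.

Thus the locally Lipschitz function $\Phi_1^*-\Phi_2^*$ has vanishing differential almost everywhere on the convex open set $\Omega^*$, and is constant there. By Lemma~\ref{lem:ray} all subgradients of $\Phi_i$ lie in $\Omega^*$, so $\Phi_i(x)=\max_{p\in\Omega^*}\,(p(x)-\Phi_i^*(p))$. Therefore $w$ is constant.
\end{proof}

\section{The Universal Cover}\label{sec:cover}
This section is needed only to pass from Theorem~\ref{thm:main} to Theorem~\ref{thm:geom}. The result is Shima's \cite{Shima}. As in the known proofs (see also \cite[Section~3]{H}), the main point is that the potential blows up along affine geodesics.

\begin{proposition}\label{prop:shima}
The universal cover $X$ of a compact connected Hessian manifold is affinely isomorphic to an open convex subset of $\R^n$, and the lifted metric is the Hessian of a proper convex function.
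\end{proposition}

\begin{proof}
Affine charts and local potentials are unique up to affine maps and affine functions. Since $X$ is simply connected, they continue to an affine local diffeomorphism $\dev:X\to\R^n$ and a global potential. For $x\in X$, let $\Phi_x$ be the global potential whose value and differential vanish at $x$. Then $\Phi_{\gamma x}\circ\gamma=\Phi_x$ for every deck transformation $\gamma$.

By a ray we mean a nonconstant affine geodesic $[0,b)\to X$ with $b$ maximal. The function $\Phi_x$ increases along rays from $x$. There is an $\eta>0$ such that it reaches the value $\eta$ on each of them. For $x$ in a compact set this follows from positivity of the metric, and it extends to all $x$ by invariance. If $y$ lies on a ray from $x$, then $\Phi_x-\Phi_y$ is affine and nondecreasing along that ray, so $\Phi_x\geq\Phi_x(y)+\Phi_y$ beyond $y$. Thus $\Phi_x$ can always be increased by a further $\eta$, and it tends to infinity along every ray from $x$.

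Let $E$ be the union of the rays from $x$, that is, the image of the affine exponential map $\exp_x$. The domain of $\exp_x$ is open and star-shaped, and $\dev\circ\exp_x$ is the restriction of an affine isomorphism. So $E$ is open, and $\dev$ maps it injectively onto a set that is star-shaped about $\dev(x)$.

Given $R$, each direction has a compact neighborhood in the unit sphere on whose rays $\Phi_x$ exceeds $R$ at a common time. Finitely many of these neighborhoods cover the sphere, so $E\cap\{\Phi_x\leq R\}$ is compact. As $R$ is arbitrary and $\Phi_x$ is continuous, $E$ is closed in $X$. Hence $E=X$ and $\Phi_x$ is proper. Since this holds for every $x$, the map $\dev$ is injective with convex image.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geom}]
Take $\Omega$ and $\Phi_0$ from Proposition~\ref{prop:shima}, and let $\Pi$ be the deck group. The dual manifold of \cite{HO} is by definition the set of slopes $p$ for which $\Phi_0-p$ is proper, divided by the action \eqref{eq:action}. By Lemma~\ref{lem:ray} this is our $M^*$. The operator of \cite{HO} is $\MA_\nu(\phi_0+u)=(T_{\Phi_0+u})_*\nu$, which is the measure in Lemma~\ref{lem:alex}. Both $\mu$ and $\nu$ have mass one, so $c=1$, and Theorem~\ref{thm:main} gives all the assertions.
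\end{proof}

\end{document}
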